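\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zl}{\mathbb{Z}/\ell\mathbb{Z}}

\begin{document}

\title{Superrigidity for $VIC(\mathbb{Z})$-Modules by Row Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Harman's structure theorem for finitely generated, pointwise finite dimensional $VIC(\ZZ)$-modules. Two row reductions take the place of the Noetherianity theorem, the theorems on shifts and tensor products, and the branching rules used in the original argument. They also give an explicit stable range, which depends only on the degree of generation.
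\end{abstract}

\section{Introduction}

For $n \ge 3$, superrigidity and the congruence subgroup property split any finite dimensional complex representation of $SL_n(\ZZ)$ into two commuting pieces: an algebraic action of $SL_n(\CC)$ and an action of a finite group $SL_n(\Zl)$.

In representation stability, as developed for symmetric groups by Church, Ellenberg, and Farb \cite{CEF}, one asks for descriptions like this that are uniform in $n$. For general linear groups the relevant sequences of representations are the $VIC$-modules of Putman and Sam \cite{PS}. Two earlier results form the background to this paper:

\begin{enumerate}

\item Patzt \cite{Patzt} used branching rules to show that a finitely generated, pointwise algebraic $VIC(\CC)$-module is eventually built from a fixed finite list of irreducibles $V_n(\lambda^+,\lambda^-)$.

\item Harman \cite{Har} showed that a finitely generated, pointwise finite dimensional $VIC(\ZZ)$-module is eventually built from tensor products of these irreducibles with finitely generated $VIC(\Zl)$-modules.

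\end{enumerate}

We reprove Harman's result, the main theorem of \cite{Har}, in the following form.

\medskip

\noindent \textbf{Theorem \ref{main}} \emph{Let $V$ be a pointwise finite dimensional $VIC(\ZZ)$-module over $\CC$ which is generated in degrees $\le d$, where $d \ge 3$. There are an integer $\ell$ and a finite chain of submodules $V \supseteq V^1 \supseteq \dots \supseteq V^k = 0$ such that $(V/V^1)_n = 0$ for $n > 3d$, and such that for $1 \le i < k$
$$(V^i/V^{i+1})_n \cong V_n(\lambda_i^+,\lambda_i^-) \otimes M^i_n$$
compatibly with the transition maps. Here $\lambda_i^+$ and $\lambda_i^-$ are partitions with at most $d$ parts each, and $M^i$ is a $VIC(\Zl)$-module generated by finitely many elements of degree $3d+1$.}

\medskip

\noindent \textbf{Remark:} $V_n(\lambda^+,\lambda^-)$ is the irreducible algebraic representation of $GL_n(\CC)$ with highest weight $(\lambda^+_1,\lambda^+_2,\dots,0,\dots,0,\dots,-\lambda^-_2,-\lambda^-_1)$. Every finitely generated module has such a $d$, so this contains Harman's statement. The bounds $3d$ and $3d+1$ are additional; explicit stable ranges are asked for in Section 5.2 of \cite{Har}.

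\medskip

The only earlier proof we know of is Harman's. It derives a Noetherianity theorem from finite generation of shifts \cite{MPW}, and uses the resulting injectivity of the transition maps to pass from special to general linear groups. It then controls the algebraic parts with the Pieri and Littlewood--Richardson rules, isolates the $M^i$ using finite generation of tensor products \cite{MW}, and bounds their level using generators for congruence subgroups from Theorem 7.5 of \cite{BMS}.

We keep Harman's starting point, namely superrigidity and Mennicke's theorem for a single $SL_n(\ZZ)$, and need none of these further ingredients. Instead we prove by row reduction that, with $H_n$ the lower right copy of $SL_{n-d}$ and $U_n$ a suitable maximal unipotent subgroup,
$$SL_n = H_n \cdot SL_{3d} \cdot H_n \qquad \text{and} \qquad U_n \cdot SL_{2d} \cdot H_n \ \text{ is dense in } SL_n(\CC).$$
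The first fact gives one $\ell$ for all $n$, and it extends the action to $GL_n$ one degree at a time. The second shows that the $U_n$-covariants of $V$ form a finitely generated $VIC(\Zl)$-module. The $M^i$ are the weight spaces of this one module, so we learn at once that there are finitely many of them and that each is finitely generated.

Several ideas here are borrowed. Reading $\ell$ off the action of an elementary matrix and extending from $SL_n$ to $GL_n$ are parts of Harman's plan, and filtering by algebraic type goes back to Patzt. The first row reduction was carried out for $GL_n(\mathbb{F}_q)$ by Gan and Li (\cite{GL} Example 3.12), and similar linear algebra underlies the tensor product theorem of \cite{MW}. Our Borel subgroups, for which highest weights do not depend on $n$, are a variant of those of Penkov and Styrkas \cite{PSt}. In other settings, homology of unipotent groups is studied in \cite{PSS}, and unipotence of transvections plays a key role in \cite{Gai}.

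\medskip

\noindent Here is an outline:

\begin{itemize}
\item Section \ref{fixedn} concerns a fixed $n$. It states the two classical theorems we use and does the two row reductions.
\item Section \ref{vicsect} proves the main theorem.
\item Section \ref{applications}, which is not needed for the proof, recovers Noetherianity as a consequence and poses two questions.
\end{itemize}

\section{Superrigidity and row reduction for $SL_n(\ZZ)$}\label{fixedn}

For $\ell \ge 2$ put $R_\ell = \CC \times \Zl$. We regard $GL_n(R_\ell) = GL_n(\CC) \times GL_n(\Zl)$ and its subgroup $SL_n(R_\ell)$ as complex algebraic groups. Their algebraic representations, which we always take to be finite dimensional, are completely reducible.

For $n \ge 2$, a finite index subgroup of $SL_n(\ZZ)$ contains infinitely many elements of each root subgroup, so it is Zariski dense in $SL_n(\CC)$. Applying this to the kernel of the surjection $SL_n(\ZZ) \to SL_n(\Zl)$ shows that $SL_n(\ZZ)$ is Zariski dense in $SL_n(R_\ell)$.

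\subsection{Superrigidity and depth}

Let $E$ be the elementary matrix which differs from the identity by a $1$ in position $(1,2)$. Apart from textbook representation theory, the proof uses only the following two results.

\begin{theorem}[Superrigidity; \cite{BMS} Theorem 16.2, \cite{Marg}]\label{superrigid}
Let $n \ge 3$ and let $\rho$ be a finite dimensional complex representation of $SL_n(\ZZ)$. Then $\rho$ agrees on a finite index subgroup with an algebraic representation of $SL_n(\CC)$.
\end{theorem}

\begin{theorem}[Mennicke \cite{Me}]\label{mennicke}
For $n \ge 3$ the kernel of $SL_n(\ZZ) \to SL_n(\Zl)$ is the normal closure of $E^\ell$.
\end{theorem}

They combine in a well known way (compare \cite{Put} and Section 2 of \cite{Har}). We include the argument.

\begin{lemma}\label{product}
Let $n \ge 3$ and let $\rho$ be a finite dimensional complex representation of $SL_n(\ZZ)$. Then $\rho(E^\ell)$ is unipotent for some $\ell \ge 2$. For every such $\ell$, $\rho$ extends to an algebraic representation of $SL_n(R_\ell)$.
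\end{lemma}

\noindent \textbf{Proof:} Let $\alpha$ be an algebraic representation agreeing with $\rho$ on a finite index subgroup $\Gamma$, which we may take to be normal. Since $\alpha(E)$ is unipotent and some power of $E$ lies in $\Gamma$, the first claim holds.

For $g \in SL_n(\ZZ)$ and $\gamma \in \Gamma$, conjugation by either $\rho(g)$ or $\alpha(g)$ sends $\alpha(\gamma)$ to $\alpha(g\gamma g^{-1})$. So $\beta(g) = \alpha(g)^{-1}\rho(g)$ commutes with $\alpha(\Gamma)$, and by density with $\alpha(SL_n(\CC))$. It follows that $\beta$ is a homomorphism, and it has finite image because it is trivial on $\Gamma$. If $\rho(E^\ell)$ is unipotent then $\beta(E^\ell)$ is a product of commuting unipotents and has finite order, so it is the identity. By Theorem \ref{mennicke}, $\beta$ factors through $SL_n(\Zl)$. The extension is $(g,g') \mapsto \alpha(g)\beta(g')$. $\square$

\medskip

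In Harman's terminology such a $\rho$ has \emph{depth} dividing $\ell$.

\subsection{Two row reductions}

Fix $d \ge 3$ and $n > 3d$. Unless we say otherwise, $GL_m$ sits in the upper left corner of $GL_n$. Let $H_n$ be the copy of $SL_{n-d}$ in the lower right corner. Reorder the coordinates by moving the second block of $d$ to the end:
$$1 \prec \dots \prec d \ \prec\ 2d+1 \prec \dots \prec n \ \prec\ d+1 \prec \dots \prec 2d.$$
Let $U_n \subset SL_n(\CC)$ be the lower unitriangular group for this order. Its elements have ones on the diagonal, and their $(i,j)$ entry is zero whenever $i \prec j$. Note that $U_n \subset U_{n+1}$.

\begin{lemma}\label{reduce} \
\begin{enumerate}
\item $SL_n(K) = H_n(K)\, SL_{3d}(K)\, H_n(K)$ for $K = \ZZ$, $\CC$, or $R_\ell$.
\item $U_n\, SL_{2d}(\CC)\, H_n(\CC)$ is Zariski dense in $SL_n(\CC)$.
\end{enumerate}
\end{lemma}

\noindent \textbf{Proof:} Part 1 for $\ZZ$ implies it for $\Zl$ by reduction, so we may assume $K$ is $\ZZ$ or $\CC$. For $g \in SL_n(K)$ let $A$ consist of the first $d$ columns of $g$, and $B$ of the first $d$ rows of $g^{-1}$. Then $BA = I_d$, and replacing $g$ by $xg$ replaces $(A,B)$ by $(xA,Bx^{-1})$. For $d < m \le n$ we claim:
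\begin{quote}
$(\ast)$ \ If the rows of $A$ and the columns of $B$ of index greater than $m$ all vanish, then $g \in SL_m(K)\,H_n(K)$.
\end{quote}
Let $A'$ and $B'$ be the truncations to the first $m$ coordinates. Then $B'A' = I_d$, so $K^m = \operatorname{im} A' \oplus \ker B'$. Append a basis of $\ker B'$ to the columns of $A'$, scaling the last vector by a unit, to get $s \in SL_m(K)$. The first $d$ columns of $g^{-1}s$ are $g^{-1}A$ and its first $d$ rows are $Bs$. Both agree with those of the identity matrix, so $g^{-1}s \in H_n(K)$. This proves $(\ast)$.

For part 1, put the last $n-d$ rows of $A$ in echelon form by row operations of determinant one. As $A$ has $d$ columns, it now vanishes below row $2d$. In the same way, column operations on the last $n-2d$ columns make $B$ vanish beyond column $3d$. These affect only the last $n-2d$ rows of $A$, which stay zero. We have only multiplied $g$ on the left by elements of $H_n(K)$, and now $(\ast)$ applies with $m = 3d$.

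For part 2, cut $A$ into blocks $A_1,A_2,A_3$ of $d$, $d$, and $n-2d$ consecutive rows, and cut $B$ into corresponding blocks of columns $B_1,B_2,B_3$. The open conditions $\det A_1 \ne 0$ and $\det B_2 \ne 0$ each hold at some signed permutation matrix. Since $SL_n(\CC)$ is irreducible, both hold on a dense set. For $g$ in this set put
$$u = \begin{bmatrix} I & 0 & 0 \\ 0 & I & 0 \\ -A_3A_1^{-1} & 0 & I \end{bmatrix}, \qquad u' = \begin{bmatrix} I & 0 & 0 \\ 0 & I & B_2^{-1}B_3 \\ 0 & 0 & I \end{bmatrix}.$$
Both lie in $U_n$. Multiplying $g$ on the left by $u$ clears $A_3$ without changing $B_2$ or $B_3$. Multiplying next by $u'$ clears $B_3$ without changing $A$. So $(\ast)$ applies to $u'ug$ with $m = 2d$. $\square$

\section{Finitely generated $VIC(\ZZ)$-modules}\label{vicsect}

Let $K$ be one of $\ZZ$, $\CC$, $\Zl$, or $R_\ell$. The category $VIC(K)$ has as objects the free $K$-modules of finite rank, and as morphisms the injections with a chosen left inverse. A $VIC(K)$-module is a functor from it to complex vector spaces. (Ranks below $3$ are excluded in \cite{Har}, which makes no difference here.)

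The morphisms $K^n \to K^{n+m}$ form one $GL_{n+m}(K)$-orbit, and the standard one has the lower right $GL_m(K)$ as its stabilizer. So, as in Proposition 4.2 of \cite{RWW}, a $VIC(K)$-module amounts to a sequence of $GL_n(K)$-representations $V_n$ and \emph{transition maps} $V_n \to V_{n+1}$ such that:

\begin{enumerate}
\item The map $V_n \to V_{n+1}$ is $GL_n(K)$-equivariant.
\item The lower right $GL_m(K)$ fixes every vector in the image of $V_n \to V_{n+m}$.
\end{enumerate}

Throughout this section $V$ is a pointwise finite dimensional $VIC(\ZZ)$-module generated in degrees $\le d$, where $d \ge 3$. For $v \in V_d$ we write $v_n$ for its image in $V_n$. For $n > d$ the vector $v_n$ is fixed by $\operatorname{diag}(1,\dots,1,-1)$, so
\begin{equation}\label{span}
V_n = \operatorname{span}\{\, g v_n : g \in SL_n(\ZZ),\ v \in V_d \,\}.
\end{equation}

\subsection{A uniform bound on depth}

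Use Lemma \ref{product} to fix $\ell$ such that $E^\ell$ acts unipotently on $V_{3d}$, and write $R = R_\ell$.

\begin{proposition}\label{depth}
For every $n > 3d$ the action of $SL_n(\ZZ)$ on $V_n$ extends to an algebraic representation of $SL_n(R)$.
\end{proposition}

\noindent \textbf{Proof:} Suppose $(E^\ell-1)^r$ kills $V_{3d}$. By (\ref{span}) and part 1 of Lemma \ref{reduce}, $V_n$ is spanned by the $H_n(\ZZ)$-translates of the image of $V_{3d}$. Since $E$ commutes with $H_n(\ZZ)$, the operator $(E^\ell-1)^r$ kills $V_n$. Now apply Lemma \ref{product}. $\square$

\subsection{From $SL_n$ to $GL_n$}

For $a \in R^\times$ let $t_a = \operatorname{diag}(1,\dots,1,a)$. These matrices give a decomposition $GL_n(R) = SL_n(R) \rtimes R^\times$. The next lemma concerns a single representation, which is why we never need the transition maps to be injective.

\begin{lemma}\label{extend}
Let $n > 3d$, and let $W$ be an algebraic representation of $SL_n(R)$ generated by a subspace $W_0$ of $H_n(R)$-invariant vectors. Then $W$ extends to an algebraic representation of $GL_n(R)$ in which every $t_a$ fixes $W_0$ pointwise.
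\end{lemma}

\noindent \textbf{Proof:} Write $H = H_n(R)$ and let $\pi\colon W \to W_H$ be the projection to covariants. By complete reducibility $\pi$ is injective on $W^H$. Consider the subrepresentation
$$W' = \{\, w \in W : \pi(gw) = 0 \text{ for all } g \in SL_n(R) \,\}.$$
An equivariant projection of $W$ onto $W'$ sends $W_0$ into $W^H \cap \ker\pi = 0$. Since $W_0$ generates $W$, we get $W' = 0$.

Write ${}^a g = t_a g t_a^{-1}$. Conjugation by $t_a$ preserves $H$, and it fixes $SL_{3d}(R)$ pointwise because $n > 3d$. So part 1 of Lemma \ref{reduce} gives ${}^a g \in HgH$, and hence
$$\pi({}^a g\, w) = \pi(gw) \qquad \text{for } g \in SL_n(R),\ w \in W_0.$$

We define $T_a \colon W \to W$ by $T_a(\sum g_i w_i) = \sum {}^a g_i\, w_i$, where $g_i \in SL_n(R)$ and $w_i \in W_0$. To see that this is well defined, suppose $\sum g_i w_i = 0$. Then for all $g \in SL_n(R)$
$$\pi\Big({}^a g \sum {}^a g_i\, w_i\Big) = \sum \pi\big({}^a(gg_i)\, w_i\big) = \pi\Big(g\sum g_i w_i\Big) = 0,$$
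so $\sum {}^a g_i\, w_i$ lies in $W' = 0$. The formula shows that $T_1 = 1$, that $T_aT_b = T_{ab}$, that $T_a g = {}^a g\, T_a$, that $T_a$ fixes $W_0$, and that $T_a$ is a regular function of $a$. So we may let $t_a$ act by $T_a$. $\square$

\medskip

Let $V^1 \subseteq V$ be the submodule which equals $V$ in degrees $n > 3d$ and is zero in lower degrees.

\begin{proposition}\label{vicR}
$V^1$ is the restriction of a pointwise algebraic $VIC(R)$-module in which the lower right $GL_{n-d}(R)$ fixes each $v_n$.
\end{proposition}

\noindent \textbf{Proof:} Let $n > 3d$ and let $SL_n(R)$ act on $V_n$ as in Proposition \ref{depth}. By Zariski density, $H_n(R)$ fixes each $v_n$ and the transition map $\iota\colon V_n \to V_{n+1}$ is $SL_n(R)$-equivariant. Apply Lemma \ref{extend} with $W_0$ the image of $V_d$. The lower right $GL_{n-d}(R)$ is generated by $H_n(R)$ and the $t_a$, so it fixes each $v_n$.

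Write $g \in GL_n(R)$ as $st_a$ with $s \in SL_n(R)$, so that $gv_n = sv_n$. If $g \in GL_n(\ZZ)$ the same formula holds for the original action, so by (\ref{span}) the two actions of $GL_n(\ZZ)$ agree. Next, $t_a$ lies in the lower right $GL_{n+1-d}(R)$ of $GL_{n+1}(R)$, so
$$\iota(gv_n) = \iota(sv_n) = sv_{n+1} = gv_{n+1}.$$
By (\ref{span}), $\iota$ is therefore $GL_n(R)$-equivariant. Finally, the image of $V_n$ in $V_{n+m}$ is spanned by the vectors $gv_{n+m}$ with $g \in GL_n(R)$. The lower right $GL_m(R)$ fixes these, since it commutes with $g$ and fixes $v_{n+m}$. $\square$

\subsection{Algebraic parts and unipotent covariants}

Let $n > 3d$. Weights are taken for the diagonal torus of $GL_n(\CC)$, and we identify $\mu \in \ZZ^n$ with $(\mu,0) \in \ZZ^{n+1}$. The transition maps of $V^1$ then preserve weights, since the lower right $GL_1(\CC)$ fixes the image of $V_n$ in $V_{n+1}$.

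Highest weights are taken for the Borel subgroup which is upper triangular in the order $\prec$, and so is opposite to $U_n$. Let $L_n(\mu)$ be the irreducible representation with highest weight $\mu$. We use three standard facts:

\begin{enumerate}[(a)]
\item In an algebraic representation, a highest weight vector of weight $\mu$ generates a copy of $L_n(\mu)$.
\item The $\mu$-weight space of $L_n(\mu)$ is a line, and it maps isomorphically onto the covariants $L_n(\mu)_{U_n}$.
\item All other weights of $L_n(\mu)$ are lexicographically smaller than $\mu$, when coordinates are read in the order $\prec$.
\end{enumerate}

Suppose $\mu$ is a highest weight supported on the first $2d$ coordinates. Its entries weakly decrease in the order $\prec$ and $\mu_{2d+1} = 0$, so
\begin{equation}\label{weight}
\mu = (\lambda^+_1,\dots,\lambda^+_d,\,-\lambda^-_d,\dots,-\lambda^-_1,\,0,\dots,0)
\end{equation}
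for partitions $\lambda^\pm$ with at most $d$ parts. For such a $\mu$ we have $L_n(\mu) = V_n(\lambda^+,\lambda^-)$ for every $n > 3d$. Choose highest weight vectors $x_n \in L_n(\mu)$. By (a), $x_n \mapsto x_{n+1}$ defines a $GL_n(\CC)$-map $L_n(\mu) \to L_{n+1}(\mu)$. Also by (a), the lower right $GL_m(\CC)$ fixes $x_{n+m}$, which is a highest weight vector of weight zero for it. So these spaces form a $VIC(\CC)$-module $L(\mu)$, which we take to be zero in degrees $\le 3d$.

\medskip

Now put $M_n = (V^1_n)_{U_n}$. Since $U_n \subset U_{n+1}$ and $U_n$ commutes with $GL_n(\Zl)$, these spaces form a $VIC(\Zl)$-module $M$. The torus normalizes $U_n$, so $M$ is the direct sum of its weight spaces $M[\mu]$, and each of these is a submodule.

\begin{proposition}\label{covariants}
$M$ is generated as a $VIC(\Zl)$-module by the finite dimensional space $M_{3d+1}$. Hence only finitely many $M[\mu]$ are nonzero, and each is finitely generated in degree $3d+1$. Every weight that occurs has the form (\ref{weight}).
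\end{proposition}

\noindent \textbf{Proof:} By (\ref{span}), $V_n$ is spanned by the vectors $\gamma g v_n$ with $\gamma \in SL_n(\Zl)$, $g \in SL_n(\CC)$, and $v \in V_d$. The span does not change if $g$ is restricted to a Zariski dense subset. By part 2 of Lemma \ref{reduce} we may therefore take $g = ush$ with $u \in U_n$, $s \in SL_{2d}(\CC)$, and $h \in H_n(\CC)$. Then $\gamma g v_n = u\gamma s v_n$ has the same class in $M_n$ as $\gamma s v_n$. Since $sv_n$ is the image of $sv_{3d+1}$, the module $M$ is generated by $M_{3d+1}$.

Each $\gamma s v_n$ is fixed by the lower right $GL_{n-2d}(\CC)$, so the weights of $M_n$ are supported on the first $2d$ coordinates. By (b) they are highest weights, so they have the form (\ref{weight}). $\square$

\subsection{The structure theorem}

\begin{theorem}\label{main}
Let $V$ be a pointwise finite dimensional $VIC(\ZZ)$-module over $\CC$ which is generated in degrees $\le d$, where $d \ge 3$. There are an integer $\ell$ and a finite chain of submodules $V \supseteq V^1 \supseteq \dots \supseteq V^k = 0$ such that $(V/V^1)_n = 0$ for $n > 3d$, and such that for $1 \le i < k$
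$$(V^i/V^{i+1})_n \cong V_n(\lambda_i^+,\lambda_i^-) \otimes M^i_n$$
compatibly with the transition maps. Here $\lambda_i^+$ and $\lambda_i^-$ are partitions with at most $d$ parts each, and $M^i$ is a $VIC(\Zl)$-module generated by finitely many elements of degree $3d+1$.
\end{theorem}

\noindent \textbf{Proof:} Take $\ell$, $V^1$, and $M$ as above. By Proposition \ref{covariants} we can list the weights of $M$ in lexicographic order as $\mu_1 < \dots < \mu_{k-1}$. Let $(\lambda_i^+,\lambda_i^-)$ correspond to $\mu_i$ under (\ref{weight}), and put $M^i = M[\mu_i]$. These have the stated properties. In degrees $\le 3d$ all the $V^i$ and $M^i$ will be zero, so let $n > 3d$.

\medskip

\noindent \textbf{Step 1: Filter by highest weight.} By (b), every irreducible $GL_n(\CC)$-summand of $V_n$ is one of the $L_n(\mu_j)$. Let $V^i_n$ be the sum of the isotypic components with $j \ge i$. This is stable under $GL_n(R)$; it is all of $V_n$ for $i = 1$ and zero for $i = k$. By (c), $V^i_n$ contains the whole $\mu_j$-weight space of $V_n$ for each $j \ge i$, and it is generated by these weight spaces. The transition maps are equivariant and preserve weights, so they send $V^i_n$ into $V^i_{n+1}$. Thus $V^i$ is a $VIC(R)$-submodule of $V^1$.

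\medskip

\noindent \textbf{Step 2: Identify the subquotients.} Let $Q = V^i/V^{i+1}$. As a $GL_n(\CC)$-representation $Q_n$ is a sum of copies of $L_n(\mu_i)$, so its weight space $Q_n[\mu_i]$ is its space of highest weight vectors. By (b), the projection $V^i_n \to M^i_n$ kills $V^{i+1}_n$ and induces an isomorphism $Q[\mu_i] \cong M^i$ of $VIC(\Zl)$-modules. By (a), the rule
$$L_n(\mu_i) \otimes Q_n[\mu_i] \to Q_n, \qquad gx_n \otimes q \mapsto gq \qquad (g \in GL_n(\CC))$$
defines an isomorphism of $GL_n(\CC) \times GL_n(\Zl)$-representations. It commutes with the transition maps $\iota$, because both composites send $gx_n \otimes q$ to $g\,\iota(q)$. So $Q \cong L(\mu_i) \otimes M^i$, and restricting from $VIC(R)$ to $VIC(\ZZ)$ finishes the proof. $\square$

\section{An application and some questions}\label{applications}

\subsection{Noetherianity}

Harman's Noetherianity theorem was an input to the original proof. It can now be deduced from the structure theorem and the case of finite rings.

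\begin{corollary}[Harman]
Every submodule of a finitely generated, pointwise finite dimensional $VIC(\ZZ)$-module over $\CC$ is finitely generated.
\end{corollary}

\noindent \textbf{Proof:} It suffices to treat submodules of $L(\mu_i) \otimes M^i$. In each degree a submodule is $SL_n(\CC)$-stable by density. Since $L_n(\mu_i)$ is irreducible for $SL_n(\CC)$ and the transition maps of $L(\mu_i)$ are injective, the submodules are exactly the $L(\mu_i) \otimes M'$ with $M'$ a $VIC(\ZZ)$-submodule of $M^i$.

Now $M^i$ remains finitely generated over the image of $VIC(\ZZ)$ in $VIC(\Zl)$, which is obtained by allowing only automorphisms of determinant $\pm 1$. Finitely generated modules over this category satisfy the ascending chain condition (\cite{PS} Theorem D), and hence so does $L(\mu_i) \otimes M^i$. $\square$

\subsection{Questions}

\subsubsection*{The stable range}

The bound $3d$ comes only from the first row reduction, as the second needs just $2d$ coordinates. Does Theorem \ref{main} hold with $2d$ in place of $3d$?

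\subsubsection*{Symplectic groups}

Harman suggests that the structure theorem should have a version for $Sp_{2n}(\ZZ)$. There is no determinant in that setting, so Lemma \ref{extend} would be unnecessary. What stable range do the symplectic forms of the two row reductions give?

\end{document}
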